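# A Sharp Bound on $m_\eta/m_{\eta'}$ to Second Order in $1/N_C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a large but finite number of colors, I find the best possible upper bound on $(m_\eta^2-m_\pi^2)/(m_{\eta'}^2-m_\pi^2)$ through order $1/N_C^2$. At fixed $u$ and $d$ masses, no chiral expansion is needed. For light quarks, the second order term is obtained in closed form. It is dominated by a chiral logarithm, whose sign makes the first order bound a strict inequality.

## 1 Introduction

Witten and Veneziano explained the $\eta'$ mass as an effect of order $1/N$, where $N$ is the number of colors [1]. Georgi noticed that, in leading order, this explanation keeps the $\eta$ and $\eta'$ farther apart than they are in nature [2]. In the form given by Gérard and Kou [3] for $m_u=m_d$, his bound is

$$
R\equiv\frac{m_\eta^2-m_\pi^2}{m_{\eta'}^2-m_\pi^2}\le 2-\sqrt3\approx0.268 .\tag{1}
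$$

The first correction to (1) is known for light quarks. Peris [4] computed the shift due to couplings that violate the Zweig rule. Following a remark of Veneziano, he also argued that the bound holds for any $m_s$ at $N=\infty$. Leutwyler [5] gave the complete first order inequality, which involves one combination of couplings, $\Delta_N$. The order $p^4$ terms were studied further in [3,6] and loop effects in [7]. The masses themselves have been computed to second order and fitted to data [8,9]. As far as I know, the bound has not been taken beyond first order, and its correction has not been found without the chiral expansion. I do both here.

Set $m_u=m_d=\hat m$ and $\theta=0$, and write

$$
\lambda_1=m_\eta^2-m_\pi^2,\qquad \lambda_2=m_{\eta'}^2-m_\pi^2,\qquad \epsilon=m_K^2-m_\pi^2, \tag{2}
$$

where $\eta$ and $\eta'$ are the two lightest isoscalar pseudoscalars. At the symmetric point $m_s=\hat m$, we have $\lambda_1=0$, and $\lambda_2$ is the singlet-octet splitting, which I call $S$. Raising $m_s$ at fixed $\hat m$ traces out a curve $\lambda_2(\lambda_1)$. Define

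$$
\rho=2\,\frac{d\lambda_2}{d\lambda_1}\bigg|_{m_s=\hat m},\qquad 
\kappa=2S\,\frac{d^2\lambda_2}{d\lambda_1^2}\bigg|_{m_s=\hat m}. \tag{3}
$$

Thus $\rho$ is a ratio of differences of sigma terms in the flavor symmetric theory. I will write the best possible bound as

$$
\max_{m_s>\hat m}R={\cal B}(\rho_*),\qquad {\cal B}(y)\equiv1+y-\sqrt{y(2+y)} .\tag{4}
$$

The function ${\cal B}$ is decreasing, and (1) is the statement that $\rho_*=1$ at $N=\infty$.

There are two results for $\rho_*$. The first applies at any fixed $\hat m>0$ for which the pion is lighter than the pseudoscalar glueball and $NS$ has a positive limit. It is

$$
\rho_*=\rho+\tfrac13\left[\kappa-\rho(2+\rho)\right]+{\cal O}(N^{-3}).\tag{5}
$$

The bracket is ${\cal O}(N^{-2})$, and

$$
\rho=1+\frac{dS}{dm_\pi^2}+{\cal O}(N^{-2}),\tag{6}
$$

where the derivative is taken with all three quark masses equal.

The second applies to light quarks, $m_\pi^2={\cal O}(1/N)$, including $\hat m=0$. This is the regime of [2,4,5]. Here

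$$
\rho_*=\rho+\frac{3S}{16\pi^2F^2}\int_0^1dt\,(1-t)\ln\frac{\Lambda_*^2}{m_\pi^2+tS/2}+{\cal O}\!\left(\frac{\ln N}{N^3}\right).\tag{7}
$$

$F\sim\sqrt N$ is the pion decay constant. The scale $\Lambda_*$, given in (21) and (26) below, is independent of the quark masses and has a finite, nonzero limit at large $N$. The integral is therefore $\frac12\ln N+{\cal O}(1)$, which is positive for large $N$ whatever the second order couplings are. So for light quarks and all sufficiently large $N$,

$$
\frac{m_\eta^2-m_\pi^2}{m_{\eta'}^2-m_\pi^2}<1+\rho-\sqrt{\rho(2+\rho)}\qquad\text{for every } m_s>\hat m, \tag{8}
$$

with **no error term**. The bound on the mass ratio itself follows from $m_\eta^2/m_{\eta'}^2=R+(1-R)\,m_\pi^2/m_{\eta'}^2$.

I assume the usual large $N$ rules [10]. Meson self-energies have expansions in $1/N$ in which each extra quark loop costs one power. For $\hat m>0$, their coefficients are smooth in the quark masses and analytic in $p^2$ away from other states. At $N=\infty$, the mass of the lightest $q\bar q$ pseudoscalar rises with the quark mass, with nonzero slope. For light quarks I use the $U(3)$ chiral Lagrangian. I will first derive (5) and (6), which need no Lagrangian, and then (7).

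The useful variable is the following combination, a relative of the one in Schwinger's nonet formula [11]:

$$
r\equiv\frac{2(S-\lambda_1)(\lambda_2-S)}{\lambda_1\lambda_2}=\frac{2S(T-S)}{D}-2,\qquad T=\lambda_1+\lambda_2,\quad D=\lambda_1\lambda_2 .\tag{9}
$$

Since $(\lambda_2-\lambda_1)^2=4(S-\lambda_1)(\lambda_2-S)+(T-2S)^2$, we have exactly

$$
\frac{(1-R)^2}{2R}=r+\frac{(T-2S)^2}{2D}.\tag{10}
$$

The function of $R$ on the left is the inverse of ${\cal B}$. Hence $\rho_*$ is the minimum of the right side over $m_s$.

The two masses change their character as $\epsilon$ passes through values of order $1/N$, so their Taylor series in $\epsilon$ contain all powers of $N\epsilon$. I claim that these powers are absent from $r$.

Let $\Gamma(z)$, with $z=p^2-m_\pi^2$, be the $2\times2$ inverse propagator of the isoscalars. At $\epsilon=0$ and $N=\infty$ the nonet is degenerate, and $\det\Gamma$ has an isolated double zero at $z=0$. Take a small fixed circle around this zero. For small $\epsilon$ and $1/N$,

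$$
\lambda_1^k+\lambda_2^k=\frac1{2\pi i}\oint dz\,z^k\,\partial_z\ln\det\Gamma(z).
$$

On the circle, the integrand has a regular expansion in $\epsilon$ and $1/N$. So $T$ and $D$ have regular double expansions, and so does

$$
P\equiv(S-\lambda_1)(\lambda_2-S)=ST-S^2-D.
$$

Both $D$ and $P$ vanish at $\epsilon=0$, where $\lambda_1=0$ and $\lambda_2=S$. Both also vanish at $N=\infty$, where $\lambda_1=S=0$. Each is therefore $\epsilon/N$ times a regular series. The Gell-Mann–Okubo relation, $d\lambda_1/d\epsilon=4/3$ at $\epsilon=0$, gives $\partial D/\partial\epsilon=4S/3$ there. Thus the series in $D$ has a nonzero constant term, and $r=2P/D$ is regular.

Now let $N\to\infty$ at fixed $\epsilon>0$. Then $\lambda_1=2a+{\cal O}(N^{-2})$ and $S=3a+{\cal O}(N^{-2})$, where $a\sim1/N$ is the leading on-shell amplitude for $u\bar u\to d\bar d$. The same $a$ appears in both, because its graphs contain no strange quark. Since $\lambda_2$ stays finite and nonzero, (9) gives $r\to1$ for every $\epsilon$. Also $r(0)=\rho$ by (3). It follows that

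$$
r(\epsilon)=\rho+\frac1N\left(r_1\epsilon+r_2\epsilon^2+\cdots\right),\qquad \rho=1+{\cal O}(1/N),\tag{11}
$$

where every $r_k$ has a finite large $N$ limit. This proves the claim.

To minimize (10), let $w=2\epsilon/S$. We have $T-S=2\epsilon$ and $D=4S\epsilon/3$, up to relative corrections of order $\epsilon$ or $1/N$. In leading order, the right side of (10) is then

$$
1+\frac{3(w-1)^2}{4w}.\tag{12}
$$

Values of $m_s$ with $\epsilon$ not small cannot compete, because for them $\lambda_1={\cal O}(1/N)$, $\lambda_2$ stays away from zero, and $R={\cal O}(1/N)$. So the minimum lies near $w=1$.

The last term of (10) vanishes exactly at some $w_0=1+{\cal O}(1/N)$, and its curvature there is of order one. By (11), the slope $dr/dw$ is only ${\cal O}(N^{-2})$. The minimum differs from $r$ at $w_0$ by the square of this slope. Replacing $w_0$ by 1 costs the slope times $1/N$. Therefore

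$$
\rho_*=r(S/2)+{\cal O}(N^{-3}).\tag{13}
$$

Expanding (9) about the symmetric point gives

$$
r=\rho+\frac{\kappa-\rho(2+\rho)}{2S}\,\lambda_1+\cdots,\qquad\text{so}\qquad 
\frac{dr}{d\epsilon}\bigg|_{0}=\frac{2\left[\kappa-\rho(2+\rho)\right]}{3S}.
$$

By (11), this derivative is ${\cal O}(1/N)$, and the higher terms in $\epsilon$ contribute only ${\cal O}(N^{-3})$ to (13). This gives (5).

To get (6), let $\partial_s=\partial/\partial m_s$ at the symmetric point, and let $d/dm$ change all three masses together. Flavor symmetry gives

$$
\frac{dm_{\eta'}^2}{dm}=3\,\partial_sm_{\eta'}^2,\qquad \frac{dm_\pi^2}{dm}=2\,\partial_sm_K^2+\partial_sm_\pi^2=2\,\partial_s\epsilon+3\,\partial_sm_\pi^2 .
$$

Subtracting, $3\,\partial_s\lambda_2=dS/dm+2\,\partial_s\epsilon$. With $\partial_s\lambda_1=\frac43\partial_s\epsilon$, this gives the exact relation

$$
\rho=1+\frac{dS/dm}{2\,\partial_s\epsilon}.\tag{14}
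$$

Equation (6) follows because $S$ and $\partial_sm_\pi^2$ are both ${\cal O}(1/N)$.

For light quarks, the kaon loop is not analytic in $\epsilon$ on the scale $1/N$, so I compute $r(\epsilon)$ directly. Count $p^2$ and the quark masses as order $1/N$. The terms that affect the masses through second order are [8,12]

$$
\begin{aligned}
{\cal L}={}&\tfrac{F^2}{4}\langle u_\mu u^\mu+\chi_+\rangle-\tfrac{F^2}{12}M_0^2\psi^2\\
&+L_5\langle u_\mu u^\mu\chi_+\rangle+\tfrac{L_8}{2}\langle\chi_+^2+\chi_-^2\rangle+\tfrac{F^2}{12}\left[\Lambda_1(\partial\psi)^2-i\Lambda_2\psi\langle\chi_-\rangle\right]\\
&-\tfrac{F^2}{4}v\,\psi^2\langle\chi_+\rangle+L_4\langle u_\mu u^\mu\rangle\langle\chi_+\rangle+L_6\langle\chi_+\rangle^2+L_7\langle\chi_-\rangle^2\\
&+L_{18}\langle u_\mu\rangle\langle u^\mu\chi_+\rangle+iL_{25}\psi\langle\chi_+\chi_-\rangle+C_{12}\langle h_{\mu\nu}h^{\mu\nu}\chi_+\rangle\\
&+C_{14}\langle u_\mu u^\mu\chi_+^2\rangle+C_{17}\langle u_\mu\chi_+u^\mu\chi_+\rangle+C_{19}\langle\chi_+^3\rangle+C_{31}\langle\chi_-^2\chi_+\rangle .
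\end{aligned}\tag{15}
$$

The brackets are flavor traces, and the sign of $\Lambda_1$ is that of [13]. The couplings scale as

$$
F^2,\,L_5,\,L_8,\,C_i\sim N,\qquad L_{4,6,7,18,25}\sim1,\qquad M_0^2,\,\Lambda_{1,2}\sim N^{-1},\qquad v\sim N^{-2}.
$$

For the neutral fields, $U=u^2={\rm diag}(e^{i\alpha_u},e^{i\alpha_d},e^{i\alpha_s})$, and with $\chi_i=2B_0m_i$ the building blocks are

$$
\psi=\sum_i\alpha_i,\quad u_\mu=-\partial_\mu\alpha,\quad h_{\mu\nu}=-2\partial_\mu\partial_\nu\alpha,\quad\chi_+=2\chi\cos\alpha,\quad\chi_-=-2i\chi\sin\alpha .
$$

Write the quadratic effective Lagrangian as $\frac14F^2Q$. In the isoscalar sector, $\alpha_u=\alpha_d$, I will put $Q$, up to an overall factor, in the form

$$
Q=z\sum_i\alpha_i^2-X\psi^2-2Y\psi\alpha_s-Z\alpha_s^2,\tag{16}
$$

where $X$, $Y$ and $Z$ depend on $z$. Then $\lambda_1$ and $\lambda_2$ are the two small roots of

$$
(z-2X)(z-X-2Y-Z)=2(X+Y)^2.\tag{17}
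$$

Loops first enter at relative order $N^{-2}$. To this order, the tree and loop contributions to $r$ simply add.

The tree graphs alone respect $SU(3)$ and the large $N$ rules, and they are analytic in the quark masses. The argument for (11) applies to them, with coefficients that are power series in $m_\pi^2$. Their contribution to $r-\rho$ is thus $2c\,\epsilon+{\cal O}(N^{-3})$, where $c\sim1/N$ does not depend on the quark masses. I may therefore find $c$ at $\hat m=0$, by working to first order in $1/N$ at fixed $\chi_s$ and expanding in $\chi_s$ afterwards.

At $\hat m=0$, (15) gives

$$
\begin{aligned}
X&=\tfrac13M_0^2\left(1-8L_4\chi_s/F^2\right)+2v\chi_s-\tfrac13\Lambda_1z,\\
Y&=\tfrac13\Lambda_2\chi_s-\left(8L_{25}\chi_s^2+4L_{18}\chi_sz\right)/F^2,\\
Z&=Z_0-z\,k(z),
\end{aligned}\tag{18}
$$

with

$$
Z_0=\chi_s+\frac{16L_8\chi_s^2}{F^2}+{\cal O}(\chi_s^3),\qquad 
k(z)=\frac{8L_5\chi_s+16(C_{14}+C_{17})\chi_s^2+32C_{12}\chi_sz}{F^2}.
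$$

I have divided $Q$ by $1+8L_4\chi_s/F^2$, and kept $X$ through order $N^{-2}$, $Y$ through $N^{-1}$ and $Z$ at order $N^0$. The couplings $L_6$, $L_7$, $C_{19}$ and $C_{31}$ appear only in the omitted parts of $Z_0$.

With $Y_0=Y(0)$, the lower root of (17) is

$$
\lambda_1=2X(\lambda_1)-\frac{2\left(M_0^2/3+Y_0\right)^2}{Z_0}+{\cal O}(N^{-3}).
$$

The upper root is needed only in leading order, where $\lambda_2[1+k(\lambda_2)]=Z_0$. The splitting is $S=M_0^2(1-\Lambda_1)+{\cal O}(N^{-3})$. Inserting these in $r=2(S/\lambda_1-1)(1-S/\lambda_2)$ gives

$$
r_{\rm tree}=1-\Lambda_1+\left(\frac{24L_4}{F^2}-\frac{18v}{M_0^2}\right)\chi_s+\frac{6Y_0+9Y_0^2/M_0^2-M_0^2\,k(\lambda_2)}{Z_0}+{\cal O}(N^{-2}).\tag{19}
$$

The constant term is

$$
\rho=1-\frac{8L_5M_0^2}{F^2}-\Lambda_1+2\Lambda_2+{\cal O}(N^{-2}).\tag{20}
$$

This is $1-2\Delta_N$ in the notation of [5,13]. It gives ${\cal B}\approx(2-\sqrt3)(1+2\Delta_N/\sqrt3)$, which reproduces the known first order bound. The term linear in $\chi_s\approx2\epsilon$ is $c\,\chi_s$, with

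$$
c=\frac{24L_4-48L_{25}-32\Lambda_2L_8}{F^2}+\frac{\Lambda_2^2-18v}{M_0^2}-\frac{16M_0^2}{F^2}\left(2C_{12}+C_{14}+C_{17}-\frac{8L_5L_8}{F^2}\right).\tag{21}
$$

The loops require only the first line of (15). Following [14], put $U=u\,e^{i\xi}u$ with $u$ diagonal. The off-diagonal fluctuation $\xi_{ij}$ is a complex field with mass squared

$$
\tfrac12(\chi_i\cos\alpha_i+\chi_j\cos\alpha_j)+\tfrac14(\partial\alpha_i-\partial\alpha_j)^2 .
$$

The diagonal fluctuations have the mass-squared matrix $\delta_{ij}\chi_i\cos\alpha_i+M_0^2/3$. Neither expression has a term linear in $\alpha$, so only tadpoles contribute:

$$
\delta Q=\sum_{i<j}J_{ij}\left[\chi_i\alpha_i^2+\chi_j\alpha_j^2-p^2(\alpha_i-\alpha_j)^2\right]+\sum_iG_i\,\chi_i\alpha_i^2 .\tag{22}
$$

Here $J_{ud}=J_\pi$ and $J_{us}=J_{ds}=J_K$, with

$$
J_\pi=\frac{m_\pi^2}{16\pi^2F^2}\ln\frac{m_\pi^2}{\mu^2},\qquad J_K=\frac{m_K^2}{16\pi^2F^2}\ln\frac{m_K^2}{\mu^2}
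$$

in the subtraction scheme of [14]. The $G_i$ are the tadpoles of the $\pi^0$, $\eta$ and $\eta'$. They will drop out.

Taking $\alpha_u=-\alpha_d$ and $\alpha_s=0$ gives the pion mass,

$$
\chi_u\,(1-J_\pi-J_K-G_u)=m_\pi^2\,(1-2J_\pi-J_K).
$$

I use this to eliminate $\chi_u$ and $G_u$ from the isoscalar sector. Substituting $2\alpha_u=\psi-\alpha_s$ then gives (16) with

$$
\begin{aligned}
X&=\tfrac13M_0^2-m_\pi^2J_\pi+\tfrac12zJ_K,\\
Y&=m_\pi^2(J_\pi-J_K)-\tfrac32zJ_K,\\
Z&=\bar Z+\tfrac92zJ_K .
\end{aligned}\tag{23}
$$

All the remaining terms, including $G_s$, are in the constant $\bar Z$. It equals $2\epsilon$ in leading order and vanishes at the symmetric point.

To first order in the $J$'s, (17) becomes

$$
(1-3J_K)\,z(z-S)-\left[(1-J_K)\bar Z+2m_\pi^2(J_\pi-J_K)\right]z+\tfrac23S\bar Z=0,\tag{24}
$$

where $S=M_0^2-3m_\pi^2J_\pi$. Setting $m_s=\hat m$ confirms that this $S$ is the singlet-octet splitting. Reading $T$ and $D$ from (24) and using (9), I find the loop contribution

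$$
r_{\rm loop}=-3J_K+\frac{3m_\pi^2(J_\pi-J_K)}{\epsilon}=-3\,\frac{m_K^2J_K-m_\pi^2J_\pi}{m_K^2-m_\pi^2}.\tag{25}
$$

This is proportional to a difference quotient of $g(y)=y^2\ln(y/\mu^2)$. By Taylor's formula,

$$
\frac{g(m_K^2)-g(m_\pi^2)}{\epsilon}=g'(m_\pi^2)+\epsilon\int_0^1dt\,(1-t)\left[2\ln\frac{m_\pi^2+t\epsilon}{\mu^2}+3\right].
$$

The first term belongs to $\rho$. Adding the tree contribution $2c\epsilon$ to the rest of (25) gives

$$
r(\epsilon)=\rho+\frac{3\epsilon}{8\pi^2F^2}\int_0^1dt\,(1-t)\ln\frac{\Lambda_*^2}{m_\pi^2+t\epsilon},\qquad 
\ln\frac{\Lambda_*^2}{\mu^2}=\frac{32\pi^2F^2}{3}\,c-\frac32 .\tag{26}
$$

As a check, $\Lambda_*$ must not depend on $\mu$. To this order, the only running in (21) is $\mu\,dL_4/d\mu=-1/(128\pi^2)$ [12,14]. It gives $\frac{32\pi^2}{3}\cdot24\cdot\left(-\frac1{128\pi^2}\right)=-2$, exactly as (26) requires.

The terms omitted from (26) are tree terms of third order, one-loop graphs with a higher order vertex, and graphs with more loops. The last begin at relative order $N^{-4}$, up to logarithms. The octet couples only through derivatives and quark masses, so $\ln m_\pi^2$ never appears in $r$ or $\rho$ without a factor of $m_\pi^2$. For $\epsilon$ of order $S$, the error is thus ${\cal O}(N^{-3}\ln N)$, even at $\hat m=0$. The minimization that led to (13) goes through as before, except that $dr/dw$ gains a factor of $\ln N$. Setting $\epsilon=S/2$ in (26) gives (7), and hence (8).

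All of this is for $m_u=m_d$. The $\eta$, $\eta'$ and $\pi^\pm$ masses are even in $m_d-m_u$, so isospin breaking shifts the maximum of $R$ only at order $(m_d-m_u)^2/(m_s-\hat m)^2$.

The observed masses give $R\approx0.314$, so in our world

$$
\rho_*\le\frac{(1-R)^2}{2R}\approx0.75 .\tag{27}
$$

If (8) still holds at $N=3$, it requires $\rho<0.75$. By (14), the singlet-octet splitting of three degenerate light flavors must then fall as their mass is raised, at a rate of at least about a quarter of the rise in $m_\pi^2$. This can be tested on the lattice at the symmetric point, with no reference to mixing angles or low energy constants.

I close with three remarks.

1. The leading order bound (1) must fail at order $1/N$ for some quark mass, provided that the singlet mixes with the lightest pseudoscalar glueball where their masses cross. The order $1/N$ part of $S$ equals $M_0^2>0$ at $m_\pi=0$. The mixing contributes a negative term proportional to $1/(M_G^2-m_\pi^2)$, so this part of $S$ has a first zero below the glueball mass $M_G$. By the mean value theorem, there is a smaller quark mass at which $S>0$ and $dS/dm_\pi^2<-M_0^2/M_G^2$. There (5) and (6) give, for large $N$,
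$$
\max_{m_s>\hat m}R>(2-\sqrt3)\left(1+\frac{M_0^2}{\sqrt3\,M_G^2}\right).
$$
For $M_0\approx0.85$ GeV and $M_G\approx2.6$ GeV [15], the excess is about 6%. The argument does not say at which quark mass this happens.

2. The loop term (25) is the difference quotient of the loop term in $S$. If $S(y)$ denotes the splitting in the symmetric theory with pion mass squared $y$, then for light quarks
$$
r=1+\frac{S(m_K^2)-S(m_\pi^2)}{m_K^2-m_\pi^2}+{\cal O}(N^{-2}),
$$
with no logarithm in the error. Replacing the tangent in (6) by this chord absorbs the whole one-loop correction into masses of the symmetric theory.

3. The results are asymptotic in $N$, and I have not shown that $N=3$ is large enough for (8). For $S\approx0.7\ {\rm GeV}^2$ and $F\approx92$ MeV, the coefficient of the logarithm in (7) is $3S/(32\pi^2F^2)\approx0.8$. Leutwyler has pointed out that the first order term need not be small either [13]. With three colors, the second order term is likely to matter in any quantitative use of the bound.
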